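\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{\widetilde{\mathbb{Z}}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Near-touching of macroscopic sign clusters]{A short proof that macroscopic
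sign clusters of the metric graph Gaussian free field nearly touch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Gaussian free field on the metric graph of $\Z^d$, where $d\ge3$ and
$d\ne6$. Cai and Ding showed that two macroscopic sign clusters in a box of size
$N$ come within distance $\chi$ of each other with probability of order
$(\chi^{1/2}N^{(\frac d2-1)\vee(d-4)})\wedge1$. Their argument is a second moment
computation built on sharp two-arm estimates. We give a short proof of the full
theorem in which the only cited estimate on clusters is the one-arm probability.

We reveal the negative clusters first and treat them as a fixed obstacle. Whatever
the shape of the obstacle, the chance that a positive cluster comes close to it is
governed by the flux of a harmonic function. The mean of this flux is the Laplacian
of a weighted one-arm probability.
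\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the distance between large sign clusters of the Gaussian free
field (GFF) on a metric graph. We begin with the model. Let $d\ge3$. The metric
graph $\Zt$ is obtained by replacing each edge $e$ of $\Z^d$ with an interval $I_e$
of length $d$, and $|v-w|$ denotes the graph distance on it. The GFF
$\{\phi_v\}_{v\in\Zt}$ is the continuous random function described as follows.
\begin{enumerate}
\item[(i)] Its restriction to $\Z^d$ is a centered Gaussian field whose covariance
is the Green's function of simple random walk.
\item[(ii)] Given this restriction, its pieces on the intervals $I_e$ are
independent bridges of a Brownian motion with variance $2$ per unit length.
\end{enumerate}
A \emph{sign cluster}, or simply a cluster, is a connected component of
$\{\phi\neq0\}$. Taking closures of clusters would change neither their diameters
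nor the distances between them. We write $v\leftrightarrow A$ if the cluster of $v$
meets the set $A$.

Lupu \cite{Lup16} introduced this model, identified its clusters with those of the
loop soup of intensity $\frac12$, and proved that they are all bounded. Their size
is measured by the one-arm probability
$\theta_d(n):=\PP(\mathbf 0\leftrightarrow\partial B(n))$, where $\partial B(n)$ is
the set of lattice points of sup-norm $n$. For $d\neq6$ and all integers $n\ge1$,
\begin{equation}\label{eq:onearm}
\theta_d(n)\asymp n^{-\alpha},\qquad\text{where }\alpha:=(\tfrac d2-1)\wedge2 .
\end{equation}
For $3\le d\le5$, the lower bound is due to Ding and Wirth \cite{DW20} and the upper
bound to Cai and Ding \cite[Theorem 1.1]{CDlow}; see also \cite{DPR25} for $d=3$.
The case $d\ge7$ was settled in \cite{CDhigh}. Recently Gao \cite[Theorem 1.1]{Gao26}
reproved \eqref{eq:onearm} and showed that $\theta_6(n)\asymp n^{-2}(\log n)^{1/2}$,
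and \cite{RSZ26} gave another proof for $d\ge7$. Scaling limits of the clusters for
$3\le d\le5$ are studied in \cite{CDscale,DPR26}.

\subsection{Distance between macroscopic clusters}

Let $\widetilde B(N)$ be the union of the intervals $I_e$ that meet $(-N,N)^d$. Let
$\mathfrak C_{N,\delta}$ be the family of clusters that lie in $\widetilde B(N)$ and
have diameter at least $\delta N$. With the convention $\min\emptyset=\infty$, set
\[
\cD_{N,\delta}:=\min\{\dist(\cC,\cC'):\cC,\cC'\in\mathfrak C_{N,\delta},\
\cC\ne\cC'\}.
\]
The relevant exponent is
\[
\beta:=d-2-\alpha=(\tfrac d2-1)\vee(d-4).
\]
Our aim is a new proof of the main theorem of \cite{CDsep}.

\begin{theorem}[Cai and Ding]\label{thm:main}
Let $d\ge3$ and $d\ne6$. There is $c_1=c_1(d)>0$ such that for all $N\ge1$ and
$\chi>0$,
\begin{equation}\label{eq:main}
\PP(\cD_{N,c_1}\le\chi)\asymp(\chi^{1/2}N^{\beta})\wedge1 .
\end{equation}
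\end{theorem}

To our knowledge, the only previous proof is that of \cite{CDsep}. It counts the
edges at which two large clusters meet. The first moment of this count comes from the
sharp two-arm and four-point estimates of \cite{CDtwo}. For $d\le5$, the second
moment requires a multi-scale decomposition of two interacting clusters, which uses
the regularity results of \cite{CDquasi} and the switching identity of \cite{Wer25}.
We use none of these results. The proof below rests on \eqref{eq:onearm}, elementary
potential theory, and the standard properties of the GFF listed in
Section~\ref{sec:gff}.

\subsection{Outline of the proof}

Reveal the field on the boundary of a ball of radius about $N$, together with the
negative clusters meeting that boundary. What remains is a GFF with non-negative
boundary values, which vanish along the revealed clusters. Let $h$ be its mean, and
let $m$ be the flux of $h$ into these clusters. There are three steps.

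\begin{enumerate}
\item[(i)] Consider the Brownian excursions that start and end on the revealed
clusters. The mass $\Delta$ of those that hit a positive cluster coming from the
boundary has an explicit law, with tail $\PP(\Delta>t)\asymp(m/\sqrt t)\wedge1$. A
gap of size at most $\chi$ forces $\Delta\gtrsim\chi^{-1}$, so it has probability
$O(m\chi^{1/2})$.

\item[(ii)] Conversely, if there is no such gap, then only excursions of size larger
than $\chi$ contribute to $\Delta$. We apply the same explicit law in every ball of
radius $r$. Since the flux is additive, the excursions of size $r$ contribute
$O(m(r^{-1/2}+r^{d/2-1}))$ in expectation. Summed over dyadic $r$, this is too little
to account for the tail of $\Delta$. So a small gap does occur with probability of
order $m\chi^{1/2}$, in the relevant range of $\chi$.

\item[(iii)] The flux is the Laplacian of $h$, and $\EE[h]$ is comparable to a
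one-arm probability. Hence $m$ is of order $N^{d}\cdot N^{-2}\cdot N^{-\alpha}=N^\beta$.
\end{enumerate}

Several ingredients come from earlier work. The explicit law in (i) is a form of a
result of Lupu and Werner \cite[Section 3]{LW18} on the effective conductance of
first passage sets. Related identities underlie the exploration martingale of
\cite{DW20} and the law of the cluster capacity in \cite{DPR22}. The idea of revealing
the negative clusters of a boundary and studying the resulting harmonic function is
from \cite{CDlow}, as is the comparison of its mean with the one-arm probability. We
include short proofs of the versions we need. The heuristic in \cite[Section 2]{CDtwo}
also counts touching edges by conditioning on one cluster, through its capacity. The
main new point is step (ii), which holds for an arbitrary obstacle and replaces the
second moment estimate of \cite{CDsep}.

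\begin{remark}[scope]
Step (iii) suggests why the two-arm exponent found in \cite{CDtwo} is $\alpha+2$. We
do not reprove that pointwise estimate, or the results of \cite{CDsep} on pivotal
edges.
\end{remark}

\begin{remark}[dimension six]
When $d=6$, Section~\ref{sec:upper} applies with the one-arm estimate of \cite{Gao26}
in place of \eqref{eq:onearm}. It gives
$\PP(\cD_{N,\delta}\le\chi)\le C(\delta)\chi^{1/2}N^2(\log N)^{1/2}$ for $N\ge2$. We do
not claim a matching lower bound, because our proof of Lemma~\ref{lem:avoid} does not
cover this dimension.
\end{remark}

\textbf{Constants.} Positive constants $c$ and $C$ may change from line to line. They
depend only on $d$ unless another parameter is displayed. We write $f\lesssim g$ for
$f\le Cg$, and $f\asymp g$ when $f\lesssim g$ and $g\lesssim f$.

\textbf{Organization.} Section~\ref{sec:prelim} collects notation and basic tools.
Section~\ref{sec:main} carries out step (iii) and deduces Theorem~\ref{thm:main} from
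Proposition~\ref{prop:key}. That proposition contains steps (i) and (ii), and is proved
in Section~\ref{sec:key}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

\begin{itemize}
\item $\Ball_z(r):=\{v\in\Zt:|v-z|<r\}$ and $\Ball(r):=\Ball_{\mathbf0}(r)$. The total
length of $\Ball_z(r)$ is of order $r+r^d$, uniformly in $z$ and $r>0$. Note that
$\Ball(N)\subset\widetilde B(N)$.

\item A \emph{domain} is an open set $U\subset\Zt$ whose topological boundary
$\partial U$ is finite. Balls are domains.

\item A point $w\in\partial U$ is a \emph{tip} of $U$ if $w\notin\Z^d$ and $U$ lies on
exactly one side of $w$. We then write $w_\eps$ for the point of $U$ at distance $\eps$
from $w$. Here $\eps$ is always so small that the segment $(w,w_\eps]$ lies in $U$ and
contains no lattice point.

\item For a finitely supported measure $\mu$, a function $f$ and a kernel $G$, we put
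$\langle\mu,f\rangle:=\sum_v\mu(v)f(v)$, $G\mu(v):=\langle\mu,G(v,\cdot)\rangle$ and
$G(\mu,\mu):=\langle\mu,G\mu\rangle$.
\end{itemize}

\subsection{Brownian motion on $\Zt$}

Let $(S_t)_{t\ge0}$ be Brownian motion on $\Zt$, with law $\Pb_v$ and expectation
$\Eb_v$ when started from $v$. Let $\tau_A$ be the hitting time of a closed set $A$, and
$T_U$ the exit time from a domain $U$. The Green's function of the motion killed at
$T_U$ is $G_U$, and $G:=G_{\Zt}$. It is normalized so that $G$ is the covariance of
$\phi$. In electrical terms, a segment of length $s$ has resistance $2s$. We refer to
\cite{Lup16,LW18,LP16} for the standard facts in this subsection.

One has $G(v,w)\asymp(1+|v-w|)^{2-d}$. Since $G_U(v,v)$ is the effective resistance
between $v$ and $U^c$,
\begin{equation}\label{eq:resist}
G_U(v,v)\le2\dist(v,U^c).
\end{equation}
Let $O$ be a bounded domain and let $f$ be continuous on $\overline O$. Suppose that $f$
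is harmonic in $O$ except at finitely many points $w$, at which its outward derivatives
add up to $2m(w)$. Then $f+\sum_wG_O(\cdot,w)m(w)$ is harmonic in $O$, and so
\begin{equation}\label{eq:riesz}
\sum\nolimits_{w}G_O(x,w)\,m(w)=\Eb_x[f(S_{T_O})]-f(x),\qquad x\in O.
\end{equation}

\textbf{Conductance of an annulus.} Apply Dirichlet's principle to a function that is
affine in $|v-z|$ on the annulus. This shows that for all $z$ and $r>0$, the effective
conductance between $\Ball_z(r)$ and $\Ball_z(2r)^c$ is at most $C\kappa(r)$, where
\[
\kappa(r):=r^{-1}+r^{d-2}.
\]
This conductance is the mass of the equilibrium measure $\mathbf q$ of
$\overline{\Ball_z(r)}$ relative to $\Ball_z(2r)$. Thus
\begin{equation}\label{eq:equil}
G_{\Ball_z(2r)}\mathbf q=1\ \text{ on }\Ball_z(r),\qquad
\langle\mathbf q,1\rangle\lesssim\kappa(r).
\end{equation}

\textbf{Excursion measure.} Let $w$ be a tip of a bounded domain $U$. We denote by
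$\ex_w$ the It\^o measure on excursions that start from $w$, move into $U$, and stop on
reaching $\partial U$. The excursions that reach $w_\eps$ have mass $(2\eps)^{-1}$, and
from then on they evolve as Brownian motion stopped at $T_U$. For a set $F$ of tips, let
$\ex_F:=\sum_{w\in F}\ex_w$. The last-exit decomposition gives
\begin{equation}\label{eq:poisson}
G_U(v,w_\eps)=2\eps\,\Pb_v(S_{T_U}=w),\qquad v\in U\setminus(w,w_\eps).
\end{equation}
Moreover,
\begin{equation}\label{eq:longexc}
\ex_F\big(\text{leave }\Ball_z(2r)\big)\lesssim\kappa(r)\qquad
\text{whenever }F\subset\Ball_z(r).
\end{equation}
Indeed, let $f(v):=\Pb_v(T_{\Ball_z(2r)}<\tau_F)$. For small $\eps$, the left side of
\eqref{eq:longexc} is at most $\sum_{w\in F}f(w_\eps)/(2\eps)$. This is at most the
total current into $F$ under the voltage $f$, which is the effective conductance between
$F$ and $\Ball_z(2r)^c$.

\subsection{Gaussian free field}\label{sec:gff}

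For a domain $U$, let $\PP_U$ be the law of the centered GFF with covariance $G_U$,
extended by zero outside $U$. Adding the harmonic extension of a function $g$ on
$\partial U$ gives the GFF with boundary values $g$. We use three standard properties.

\textbf{Strong Markov property} \cite[Section 3]{Lup16}. Let $K$ be a random compact set
with finitely many components, such that for each open $O$ the event $\{K\subset O\}$ is
determined by $\phi|_O$. Given $\cF_K:=\sigma(K,\phi|_K)$, the field on $K^c$ is a GFF
with boundary values $\phi|_{\partial K}$. The same holds for a GFF in a domain. In our
applications, $K$ is obtained by exploring clusters from finitely many points.

\textbf{Isomorphism theorem} \cite[Proposition 2.1]{Lup16}. Under $\PP_U$, the clusters
have the law of the clusters formed by those loops of a loop soup of intensity
$\frac12$ that stay in $U$. Given $|\phi|$, their signs are independent and uniform. In
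particular,
\begin{equation}\label{eq:mono}
\PP_U(y\leftrightarrow A)\le\PP(y\leftrightarrow A).
\end{equation}

\textbf{FKG inequality} \cite{Pitt82}. Since $G\ge0$, any two increasing square
integrable functions of $\phi$ have non-negative covariance.

\smallskip
For a finite set $A$, define
\[
\psi^\pm_A(y):=|\phi_y|\,\one\{y\leftrightarrow A,\ \pm\phi_y>0\}.
\]
Then $\psi_A^+(y)$ is increasing in $\phi$, and $\psi_A^-(y)$ is decreasing.

\begin{lemma}\label{lem:psi}
Let $d\neq6$ and let $A$ be finite.
\begin{enumerate}
\item For every domain $U$ and every point $y$,
\begin{equation}\label{eq:psiup}
\EE_U[\psi^+_A(y)]\lesssim\PP(y\leftrightarrow A)\lesssim(1+\dist(y,A))^{-\alpha}.
\end{equation}
\item If $A=\partial\Ball(R)$ with $R\in d\mathbb N$, and $y\in\Z^d\cap\Ball(R)$, then
\begin{equation}\label{eq:psilow}
\EE[\psi^+_A(y)]\gtrsim(R-|y|)^{-\alpha}.
\end{equation}
\item For every finitely supported measure $\nu\ge0$,
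\begin{equation}\label{eq:var}
\Var\langle\nu,\psi^+_A\rangle\le\tfrac12G(\nu,\nu).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $y\in U$ and $A\subset U$. Let $K$ be the union of the closures
of the clusters meeting $A$. Put $p:=\PP_U(y\in K)=\PP_U(y\leftrightarrow A)$,
$\sigma^2:=G_U(y,y)$ and $\sigma_K^2:=G_{U\setminus K}(y,y)$. On $\{y\notin K\}$, the
conditional law of $\phi_y$ given $\cF_K$ is $N(0,\sigma_K^2)$. Divide the inequality
$\PP_U(|\phi_y|\le s,\,y\notin K)\le\PP_U(|\phi_y|\le s)$ by $s$ and let $s\downarrow0$.
Fatou's lemma gives $\EE_U[\sigma/\sigma_K;\,y\notin K]\le1$. Since $t\ge2-1/t$ for
$t>0$, it follows that $\EE_U[\sigma_K/\sigma;\,y\notin K]\ge1-2p$. Therefore
\[
2\EE_U[\psi_A^+(y)]=\EE_U|\phi_y|-\EE_U\big[|\phi_y|;\,y\notin K\big]
\le2\sqrt{2/\pi}\,\sigma p .
\]
As $\sigma\lesssim1$, the first inequality in \eqref{eq:psiup} follows from
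\eqref{eq:mono}. For the second, we may assume that $\dist(y,A)$ is large. Then a cluster
joining $y$ to $A$ contains an endpoint of an edge through $y$, and we apply
\eqref{eq:onearm} at that endpoint.

(2) By FKG, $\EE[\psi_A^+(y)]\ge\EE[\phi_y\vee0]\cdot\frac12\PP(y\leftrightarrow A)$.
Let $n:=(R-|y|)/d$, and assume without loss of generality that $y$ has non-negative
coordinates. By reflection symmetry, with probability at least $2^{-d}\theta_d(n)$ the
cluster of $y$ contains a point $y+x$, where $x\in\partial B(n)$ has non-negative
coordinates. Since $|y+x|\ge R$, this cluster meets $A$. Now use \eqref{eq:onearm}.

(3) Let $X^\pm:=\langle\nu,\psi_A^\pm\rangle$, and let $K$ be as in (1), with $U=\Zt$. The
Markov property gives $X^+-X^-=\EE[\langle\nu,\phi\rangle\mid\cF_K]$, so
$\Var(X^+-X^-)\le G(\nu,\nu)$. The variables $X^+$ and $X^-$ have the same law, and their
covariance is non-positive by FKG. Hence $\Var(X^+-X^-)\ge2\Var X^+$.
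\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem will follow from an estimate in a deterministic domain. Let $U$ be a domain
of diameter at most $L$, and let $\phi$ be the GFF on $\overline U$ with boundary values
$g\ge0$. Denote its mean by $h$. Let $\cC$ be the closure of the set of points that are
joined to $\partial U$ by a path in $\overline U$ on which $\phi>0$. Finally, let $F$ be a
set of tips of $U$ on which $g=0$. The \emph{flux} into $w\in F$ and into $F_0\subset F$
is
\[
m(w):=\frac{h(w_\eps)}{2\eps},\qquad m(F_0):=\sum_{w\in F_0}m(w).
\]
It does not depend on $\eps$, because $h$ is linear on $[w,w_\eps]$.

\begin{proposition}\label{prop:key}
Let $d\ge3$ and $0<\chi\le\frac12$. The following hold with constants that depend only on
$d$.
\begin{enumerate}
\item If $F'\subset F$ and $\dist(F',\partial U\setminus F)>2\chi$, then
\begin{equation}\label{eq:keyup}
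\PP\big(\dist(\cC,F')\le\chi\big)\lesssim m(F)\,\chi^{1/2}.
\end{equation}
\item One has
\begin{equation}\label{eq:keylow}
\PP\big(\dist(\cC,F)\le\chi\big)\gtrsim\frac{m(F)}{m(F)+\chi^{-1/2}+L^{\frac d2-1}}.
\end{equation}
\end{enumerate}
\end{proposition}

We assume this proposition for now, and return to the GFF on $\Zt$ with $d\ne6$.

\subsection{Revealing the negative clusters}\label{sec:explore}

Fix a ball $\Ball$ with boundary $A$, and a finite set $A'$ disjoint from
$\overline\Ball$. The set $A'$ may be empty. Define
\begin{align*}
D&:=A'\cup(\text{closures of all clusters meeting }A'),\\
K&:=D\cup A\cup(\text{closures of the negative clusters meeting }A),\\
U&:=\Ball\setminus K,\qquad W:=\partial U\cap\Ball .
\end{align*}
Almost surely $\phi$ has no zero in $\Z^d\cup A\cup A'$. The revealed clusters meet each
edge in finitely many intervals, since each such interval contains a point of
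$\Z^d\cup A\cup A'$. Hence $U$ is a domain, and $W$ consists of tips at which $\phi=0$.
Also $\phi>0$ on $\partial U\cap A$, because a point of $A$ that is negative or lies in
$D$ is interior to $K$.

Thus, given $\cF_K$, the field on $\overline U$ is in the setting of
Proposition~\ref{prop:key}, for any $\cF_K$-measurable $F\subset W$. Inside $\Ball$, the
set $\cC$ coincides with the union of the closures of the positive clusters that meet $A$
but not $A'$.

Extend $h$ by zero to $K\cap\Ball$. For $y\in U$ we have
$\psi_A^+(y)=\phi_y\one\{y\in\cC\}$. Once $\cC$ is also revealed, the field on
$U\setminus\cC$ is centered. Therefore
\begin{equation}\label{eq:h}
h(y)=\EE\big[\psi^+_A(y)\one\{y\notin D\}\mid\cF_K\big],\qquad y\in\Ball ,
\end{equation}
where both sides vanish if $y\in K$. The function $h$ is harmonic in $\Ball\setminus W$,
and at $w\in W$ its outward derivatives are $2m(w)$ and $0$. So \eqref{eq:riesz} applies
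to $h$ in every domain $O$ with $\overline O\subset\Ball$, the sum being over $W\cap O$.

\subsection{Upper bound}\label{sec:upper}

We show that for every $\delta\in(0,1)$,
\begin{equation}\label{eq:upper}
\PP(\cD_{N,\delta}\le\chi)\le C(\delta)\,\chi^{1/2}N^\beta .
\end{equation}
We may assume that $\chi\le\delta/80$. Put $r:=\delta N/20$, so that $\chi\le r/4$, and
cover $\widetilde B(N)$ by at most $C(\delta)$ balls $\Ball_z(r)$. Let $\mathsf E_z$ be
the event that a positive cluster and a negative cluster both meet $\partial\Ball_z(5r)$,
and their closures contain points $v^+$ and $v^-$ respectively, with $v^+\in\Ball_z(r)$
and $|v^+-v^-|\le\chi$.

On $\{\cD_{N,\delta}\le\chi\}$, select an ordered pair of clusters attaining the minimum,
by a rule that depends only on $|\phi|$. With conditional probability $\frac14$, the first
is positive and the second is negative. Both have diameter at least $20r$, so neither fits
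in a ball of radius $5r$. Hence
\[
\PP(\cD_{N,\delta}\le\chi)\le4\sum\nolimits_z\PP(\mathsf E_z).
\]

Fix $z$, and apply Section~\ref{sec:explore} with $\Ball=\Ball_z(5r)$ and $A'=\emptyset$.
Let $F:=W\cap\Ball_z(2r)$ and $F':=W\cap\Ball_z(r+\chi)$. On $\mathsf E_z$ we have
$v^+\in\cC\subset\overline U$ and $v^-\notin U$. A geodesic from $v^+$ to $v^-$ therefore
meets $\partial U$, necessarily in $F'$. So $\dist(\cC,F')\le\chi$, and \eqref{eq:keyup}
yields
\[
\PP(\mathsf E_z)\lesssim\chi^{1/2}\,\EE[m(F)].
\]
To bound the flux, let $O:=\Ball_z(4r)$, and let $\mathbf q$ be the measure in
\eqref{eq:equil} for the radius $2r$. By \eqref{eq:riesz} and $h\ge0$,
\[
m(F)\le\sum_{w\in W\cap O}G_O\mathbf q(w)\,m(w)\le\sum_x\mathbf q(x)\,\Eb_x[h(S_{T_O})].
\]
The measure $\mathbf q$ is deterministic, and $\dist(\partial O,A)\ge r$. Thus
\eqref{eq:h} and \eqref{eq:psiup} give
\[
\EE[m(F)]\lesssim\kappa(r)(1+r)^{-\alpha}\le C(\delta)N^{d-2-\alpha}.
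\]
This proves \eqref{eq:upper}.

\subsection{Lower bound}\label{sec:lower}

By monotonicity in $\chi$, it suffices to prove that
\begin{equation}\label{eq:lower}
\PP(\cD_{N,c_1}\le\chi)\gtrsim\chi^{1/2}N^\beta\qquad
\text{for }0<\chi\le\tfrac14N^{-2\beta}.
\end{equation}
Let $\eta\in(0,\frac14)$ be a small constant, to be chosen below, and let $N_0=N_0(\eta)$
be large.

\smallskip
\textbf{When $N\ge N_0$.} Choose $R,\ell\in d\mathbb N$ with
$R\in[\frac12\eta N,\eta N]$ and $\ell\in[\frac12\eta R,\eta R]$. Apply
Section~\ref{sec:explore} with $\Ball=\Ball(R)$ and $A'=\partial\Ball(N)$, and set
\[
O:=\Ball(R-\ell)\setminus D,\qquad F:=W\cap O .
\]
Every point of $F$ lies in the closure of a negative cluster that meets $A$ but not $A'$.
Suppose that $\dist(\cC,F)\le\chi$. Then such a negative cluster is within distance $\chi$
of a positive cluster that also meets $A$ but not $A'$. Both clusters lie in
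$\Ball(N)\subset\widetilde B(N)$, and both have diameter at least
$\ell-1\ge\eta^2N/5$. Consequently,
\begin{equation}\label{eq:incl}
\{\dist(\cC,F)\le\chi\}\subset\{\cD_{N,\eta^2/5}\le\chi\}.
\end{equation}

Our task is to show that $m(F)\gtrsim N^\beta$ with probability bounded away from zero.
Let $\mu$ be the uniform probability measure on $\Z^d\cap\Ball(R/2)$. Then
\begin{equation}\label{eq:Gmu}
G\mu\lesssim R^{2-d}\ \text{ on }\Zt,\qquad G\mu\gtrsim R^{2-d}\ \text{ on }\Ball(R).
\end{equation}
Write $T:=T_{\Ball(R-\ell)}$, and let $\nu$ be the law of $S_T$ under $\Pb_\mu$. It is
supported on lattice points $y$ with $|y|=R-\ell$. We first check that Brownian motion
rarely meets $D$ before time $T$.

\begin{lemma}\label{lem:avoid}
With a constant independent of $\eta$, one has
$\EE[\Pb_\mu(\tau_D\le T)]\lesssim\eta^{1/3}$.
\end{lemma}

\begin{proof}
Suppose first that $d\ge7$. If $\tau_D\le T$, then by time $T$ the motion has visited a
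lattice point that is equal or adjacent to a lattice point of $D$. On average it visits
$O(R^2)$ lattice points. By \eqref{eq:psiup}, each of these points and their neighbors
lies in $D$ with probability $O(N^{-2})$. This gives the bound $C\eta^2$.

Now let $3\le d\le5$, so that $2\alpha=d-2$. Put
$Z:=\langle\mu,\phi\one_D\rangle=\EE[\langle\mu,\phi\rangle\mid\cF_D]$. By the
decomposition of the variance of $\langle\mu,\phi\rangle$, and then \eqref{eq:Gmu},
\[
\EE[Z^2]=\EE\big[(G-G_{D^c})(\mu,\mu)\big]
=\EE\,\Eb_\mu\big[G\mu(S_{\tau_D});\,\tau_D<\infty\big]
\gtrsim R^{2-d}\,\EE[\Pb_\mu(\tau_D\le T)].
\]
On the other hand, $\EE|Z|\lesssim N^{-\alpha}$ by \eqref{eq:psiup}, and
$\EE[Z^4]\le3G(\mu,\mu)^2\lesssim R^{-4\alpha}$ by Jensen's inequality. H\"older's
inequality now gives
\[
\EE[Z^2]\le(\EE|Z|)^{2/3}(\EE[Z^4])^{1/3}\lesssim R^{2-d}(R/N)^{(d-2)/3},
\]
and the lemma follows.
\end{proof}

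Consider the weighted flux
\begin{equation}\label{eq:Y}
Y:=\sum_{w\in F}G_O\mu(w)\,m(w)=\Eb_\mu\big[h(S_T);\,T<\tau_D\big]-\langle\mu,h\rangle .
\end{equation}
The second equality is \eqref{eq:riesz}, together with the fact that $h=0$ on
$D\cap\Ball(R)$.

We estimate the mean of $Y$. Let $y$ be in the support of $\nu$. By \eqref{eq:h},
\eqref{eq:psilow} and \eqref{eq:psiup},
\[
\EE[h(y)]=\EE[\psi_A^+(y)]-\EE[\psi_{A'}^+(y)]\ge c\ell^{-\alpha}-CN^{-\alpha}.
\]
Given $\cF_D$, the field outside $D$ has law $\PP_{D^c}$. So \eqref{eq:h} and
\eqref{eq:psiup} also show that $\EE[h(y)\mid\cF_D]\le C\ell^{-\alpha}$. Combined with
Lemma~\ref{lem:avoid}, this gives
\[
\EE\,\Eb_\mu\big[h(S_T);\,\tau_D\le T\big]\le C\ell^{-\alpha}\eta^{1/3}.
\]
Finally, $\EE\langle\mu,h\rangle\le CR^{-\alpha}$ by \eqref{eq:h} and \eqref{eq:psiup}.
Insert these three bounds into \eqref{eq:Y}. Since $\ell\le\eta R\le\eta N$ and
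$\alpha\ge\frac12$, we obtain
\[
\EE[Y]\ge\ell^{-\alpha}\big(c-C\eta^{1/3}\big),
\]
where $c$ and $C$ do not depend on $\eta$. We now fix $\eta=\eta(d)$ so that the bracket
is positive, and then fix $N_0$. From here on, $\ell\asymp R\asymp N$ and
$\EE[Y]\gtrsim N^{-\alpha}$.

For the second moment, \eqref{eq:Y} and \eqref{eq:h} give
\[
0\le Y\le\langle\nu,h\rangle\le\EE\big[\langle\nu,\psi_A^+\rangle\mid\cF_K\big].
\]
As $G(\cdot,v)$ is superharmonic, $G\nu\le G\mu\lesssim N^{2-d}$. Hence Jensen's
inequality, \eqref{eq:var} and \eqref{eq:psiup} yield
\[
\EE[Y^2]\le\big(\EE\langle\nu,\psi_A^+\rangle\big)^2+\tfrac12G(\nu,\nu)
\lesssim N^{-2\alpha}+N^{2-d}\lesssim N^{-2\alpha}.
\]
By the Paley--Zygmund inequality, $\PP(Y\ge cN^{-\alpha})\ge c$. Since
$Y\lesssim N^{2-d}m(F)$ by \eqref{eq:Gmu}, we conclude that
\begin{equation}\label{eq:fluxlow}
\PP\big(m(F)\ge cN^\beta\big)\ge c .
\end{equation}

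Apply \eqref{eq:keylow} conditionally on $\cF_K$, with $L=N$. In our range of $\chi$ we
have $N^{\frac d2-1}\le N^\beta\le\chi^{-1/2}$, and the right side of \eqref{eq:keylow} is
increasing in $m(F)$. So on the event in \eqref{eq:fluxlow}, the conditional probability
of $\{\dist(\cC,F)\le\chi\}$ is at least $c\chi^{1/2}N^\beta$. In view of \eqref{eq:incl},
this proves \eqref{eq:lower} for any $c_1\le\eta^2/5$.

\smallskip
\textbf{When $1\le N<N_0$.} Here a single edge suffices. Let $e=\{x,y\}$ be an edge at the
origin, with midpoint $z$. Let $p,q\in I_e$ be the points at distance $1$ from $z$, with
$p$ on the side of $x$. Let $w$ be the first zero of $\phi$ on the way from $p$ to $q$, or
$w:=q$ if there is none. With a positive probability that depends only on $d$,
\[
\phi_x>0,\qquad\phi_p<0,\qquad|w-z|<\tfrac12,\qquad\phi_q>1,\qquad\phi_y<0 .
\]
On this event, condition on the field on $\{x,q,y\}\cup[p,w]$, and apply \eqref{eq:keylow}
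with $U=(w,q)$ and $F=\{w\}$. Since $m(w)=\phi_q/(2|w-q|)\ge\frac13$, the cluster of $q$
comes within distance $\chi$ of $w$ with conditional probability at least $c\chi^{1/2}$. In
that case the clusters of $p$ and $q$ are distinct, lie in $I_e\subset\widetilde B(N)$, have
diameter at least $\frac14$, and are within distance $\chi$ of each other. As
$N^\beta\lesssim1$, this proves \eqref{eq:lower} for any $c_1\le1/(4N_0)$.

\smallskip
Take $c_1:=(\eta^2/5)\wedge(4N_0)^{-1}$. Then \eqref{eq:upper} and \eqref{eq:lower} give
Theorem~\ref{thm:main}, subject to Proposition~\ref{prop:key}. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

We work in the setting of the proposition. Almost surely $\cC\cap F=\emptyset$. Indeed, for
$w\in F$, the field on $[w,w_\eps]$ is a Brownian bridge started from $0$. It therefore has
a zero in $(w,w_\eps)$, and this zero separates $w$ from $\cC$.

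For $F_0\subset F$, define
\[
\Delta(F_0):=\ex_{F_0}\big(\text{hit }\cC\text{ and end in }F_0\big).
\]

\subsection{The law of $\Delta$}

The next lemma is the variant of the identity of Lupu and Werner \cite{LW18} mentioned in
the introduction.

\begin{lemma}\label{lem:levy}
For every $F_0\subset F$, the variable $\Delta(F_0)$ has the law of $m(F_0)^2/\xi^2$, where
$\xi$ is a standard Gaussian. In particular, for all $t>0$,
\begin{equation}\label{eq:tail}
\PP\big(\Delta(F_0)>t\big)\asymp\frac{m(F_0)}{\sqrt t}\wedge1,\qquad
\EE\big[\Delta(F_0)\wedge t\big]\lesssim m(F_0)\sqrt t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_\eps:=(2\eps)^{-1}\sum_{w\in F_0}\delta_{w_\eps}$. The variable
$\langle\mu_\eps,\phi\rangle$ is Gaussian with mean $m(F_0)$ and variance
$G_U(\mu_\eps,\mu_\eps)$. Given $\cF_\cC$, it is Gaussian with mean
$\langle\mu_\eps,\phi\one_\cC\rangle$ and variance $G_{U\setminus\cC}(\mu_\eps,\mu_\eps)$.
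Computing $\EE[e^{-\lambda\langle\mu_\eps,\phi\rangle}]$ in both ways gives, for
$\lambda>0$,
\begin{equation}\label{eq:laplace}
\EE\Big[\exp\Big(-\lambda\langle\mu_\eps,\phi\one_\cC\rangle
-\tfrac{\lambda^2}2(G_U-G_{U\setminus\cC})(\mu_\eps,\mu_\eps)\Big)\Big]
=e^{-\lambda m(F_0)} .
\end{equation}
The integrand is at most $1$, since $\phi\ge0$ on $\cC$ and $G_U\ge G_{U\setminus\cC}$.

Almost surely, for all small $\eps$, the segments $[w,w_\eps]$ with $w\in F_0$ avoid $\cC$.
Then $\langle\mu_\eps,\phi\one_\cC\rangle=0$. Moreover, for $w,w'\in F_0$, the strong Markov
property of Brownian motion and \eqref{eq:poisson} give
\begin{align*}
(G_U-G_{U\setminus\cC})(w_\eps,w'_\eps)
&=\Eb_{w_\eps}\big[G_U(S_{\tau_\cC},w'_\eps);\,\tau_\cC<T_U\big]\\
&=2\eps\,\Pb_{w_\eps}\big(\tau_\cC<T_U,\ S_{T_U}=w'\big)\\
&=(2\eps)^2\,\ex_w\big(\text{hit }\cC\text{ and end at }w'\big).
\end{align*}
Thus $(G_U-G_{U\setminus\cC})(\mu_\eps,\mu_\eps)=\Delta(F_0)$ for all small $\eps$. Letting
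$\eps\downarrow0$ in \eqref{eq:laplace}, bounded convergence yields
\[
\EE\big[e^{-\lambda^2\Delta(F_0)/2}\big]=e^{-\lambda m(F_0)} .
\]
This is the Laplace transform of $m(F_0)^2/\xi^2$. The first estimate in \eqref{eq:tail}
follows from $\PP(|\xi|<s)\asymp s\wedge1$, and integrating it gives the second.
\end{proof}

\subsection{Upper bound}

Suppose that $v\in\cC$ and $w\in F'$ satisfy $|v-w|\le\chi$. All points of $\partial U$ in
$\Ball_w(2\chi)$ belong to $F$. Since $\cC\cap F=\emptyset$, we have $v\in U$. The ball
$\Ball_w(2\chi)$ contains at most one lattice point. By gambler's ruin, Brownian motion from
$v$ hits $w$ before leaving this ball with probability at least $\frac1{4d}$. Hence
\[
p:=\Pb_v(S_{T_U}\in F)\ge\tfrac1{4d}.
\]
By \eqref{eq:poisson} and the identity $\Pb_u(\tau_v<T_U)=G_U(v,u)/G_U(v,v)$, we have
$\ex_F(\text{hit }v)=p/G_U(v,v)$. Using \eqref{eq:resist}, we get
\[
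\Delta(F)\ge\ex_F\big(\text{hit }v\text{ and end in }F\big)=\frac{p^2}{G_U(v,v)}
\ge\frac1{32d^2\chi}.
\]
The bound \eqref{eq:keyup} now follows from the tail estimate in \eqref{eq:tail}.

\subsection{Lower bound}

The \emph{radius} of an excursion is its maximal distance from its starting point. Define
\[
\Delta^*:=\ex_F\big(\text{hit }\cC,\text{ end in }F,\text{ and have radius}>\chi\big),
\qquad s:=\chi^{-1/2}+L^{\frac d2-1}.
\]
Although $\Delta(F)$ has infinite mean whenever $m(F)>0$, we claim that
\begin{equation}\label{eq:star}
\EE[\Delta^*]\lesssim m(F)\,s .
\end{equation}

For $r>0$, let $\Delta_r$ be the contribution to $\Delta^*$ of the excursions with radius in
$(r,2r]$. Take a maximal $\frac r4$-separated set $\mathcal Z\subset\Zt$. The balls
$\Ball_z(r/4)$, $z\in\mathcal Z$, cover $\Zt$. By the volume estimate for balls, each point
lies in at most $C$ of the balls $\Ball_z(3r)$. Put $F_z:=F\cap\Ball_z(3r)$.

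Consider the excursions counted in $\Delta_r$ that start in $\Ball_z(r/4)$. They start and
end in $F_z$, so their mass is at most $\Delta(F_z)$. They also leave $\Ball_z(r/2)$, so by
\eqref{eq:longexc} their mass is at most $C\kappa(r)$. Therefore, by \eqref{eq:tail} and the
additivity of the flux,
\[
\EE[\Delta_r]\le\sum_{z\in\mathcal Z}\EE\big[\Delta(F_z)\wedge C\kappa(r)\big]
\lesssim\sqrt{\kappa(r)}\sum_{z\in\mathcal Z}m(F_z)
\lesssim m(F)\big(r^{-1/2}+r^{\frac d2-1}\big).
\]
No excursion has radius larger than $L$, so $\Delta^*$ is the sum of $\Delta_r$ over the
values $r=2^k\chi\le L$ with $k\ge0$. Since $d>2$, both resulting series are geometric, and
\eqref{eq:star} follows.

If $\dist(\cC,F)>\chi$, then every excursion from $F$ that hits $\cC$ has radius larger than
$\chi$, so that $\Delta(F)=\Delta^*$. For $t>m(F)$, Markov's inequality, \eqref{eq:tail} and
\eqref{eq:star} thus give
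\[
\PP\big(\dist(\cC,F)\le\chi\big)\ge\PP\big(\Delta(F)>t^2\big)-\PP\big(\Delta^*>t^2\big)
\ge\frac{c\,m(F)}t-\frac{C\,m(F)\,s}{t^2}.
\]
For $t:=m(F)+2Cs/c$, the right side is at least $c\,m(F)/(2t)$. This is \eqref{eq:keylow}.
The proof of Proposition~\ref{prop:key}, and with it that of Theorem~\ref{thm:main}, is
complete. \qed

\end{document}
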